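\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\fy}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Morawetz estimate for wave maps exterior to a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lawrie and Schlag that all finite energy $1$-equivariant wave maps of degree zero, from the exterior of a ball in $\R^3$ into $S^3$, scatter. The same proof yields scattering to the harmonic map in every degree for data of any size, a theorem of Kenig, Lawrie and Schlag. It rests on a single monotone quantity, and uses no concentration compactness, Strichartz estimates, channels of energy or numerical computation.
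\end{abstract}

\maketitle

\section{Introduction}

Wave maps are the analogue of free waves for fields with values in a Riemannian manifold. Their time-independent solutions are the harmonic maps. For a spherical target, an equivariance assumption reduces the system to one semilinear equation for the polar angle.

This paper concerns $1$-equivariant wave maps from the exterior of the unit ball in $\R^3$ into $S^3$ which send the boundary to the north pole. The polar angle $\psi(t,r)$ then solves
\begin{equation}\label{WM}
\begin{gathered}
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin 2\psi}{r^2}=0,\qquad r\ge1,\\
\psi(t,1)=0,\qquad \vec\psi(0)=(\psi_0,\psi_1),
\end{gathered}
\end{equation}
where $\vec\psi=(\psi,\psi_t)$. The energy is
\[
\E(\vec\psi)=\int_1^\infty\Big(\frac{r^2}{2}(\psi_t^2+\psi_r^2)+\sin^2\psi\Big)\,dr .
\]
If it is finite, then $\psi\to n\pi$ as $r\to\infty$ for an integer $n$, the \emph{degree}. By symmetry we take $n\ge0$. Let $\HH_n$ be the set of finite energy data of degree $n$ with $\psi_0(1)=0$. The class $\HH:=\HH_0$ is the completion of $C_c^\infty((1,\infty))^2$ in the norm
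\[
\|(\psi_0,\psi_1)\|_{\HH}^2=\int_1^\infty\big((\p_r\psi_0)^2+\psi_1^2\big)\,r^2\,dr .
\]
As usual, \emph{smooth data} are understood to satisfy the compatibility conditions at $r=1$, which are necessary for a smooth solution to exist.

The model goes back to \cite{BSSS}. Each $\HH_n$ contains exactly one harmonic map $(Q_n,0)$, with $Q_0=0$, and Bizo\'n, Chmaj and Maliborski \cite{BCM} conjectured that it attracts all solutions of degree $n$. The case $n=0$ is the main theorem of Lawrie and Schlag \cite{LS}.

\begin{thm}\label{main}
For all data in $\HH$ the problem \eqref{WM} has a unique global solution, which is smooth if the data are. This solution scatters to zero. In particular, its energy on any fixed compact set tends to zero as $t\to\infty$.
\end{thm}

We say that $\psi$ \emph{scatters to $Q_n$} if
\begin{equation}\label{scat}
\|\vec\psi(t)-(Q_n,0)-\vec\fy(t)\|_{\HH}\to0\qquad\text{as }t\to\infty
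\end{equation}
for some solution $\vec\fy\in C(\R;\HH)$ of
\begin{equation}\label{lin}
\fy_{tt}-\fy_{rr}-\frac2r\fy_r+\frac{2\fy}{r^2}=0,\qquad \fy(t,1)=0 .
\end{equation}
For positive degrees, \cite{LS} treats data close to $(Q_n,0)$. Kenig, Lawrie and Schlag \cite{KLS} removed this restriction.

\begin{thm}\label{thm:2}
Let $n\ge1$. For all data in $\HH_n$ the problem \eqref{WM} has a unique global solution, which is smooth if the data are. It scatters to $Q_n$, and $\vec\psi(t)\to(Q_n,0)$ in the energy norm on compact sets.
\end{thm}

The earlier proofs argue by contradiction, following Kenig and Merle \cite{KM}. Strichartz estimates, a profile decomposition and a perturbation lemma produce a nonscattering solution with precompact trajectory. In \cite{LS} this solution is excluded by a virial inequality, whose proof needs a numerically delicate study of a phase portrait. In \cite{KLS} it is excluded by the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM}. The latter method also covers the higher equivariance classes \cite{KLLS}, which are not considered here.

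We prove both theorems at once, and directly, from the estimate
\begin{equation}\label{mor}
\int_0^\infty\!\!\int_1^\infty\frac{(\psi-Q_n)^2}{r}\,dr\,dt\le C(n,E)
\qquad\text{whenever }\ \E(\vec\psi)\le E .
\end{equation}
Far from the ball every solution is close to $n\pi$, and there the classical multiplier of Morawetz \cite{Mor} gives terms of the right sign. Near the ball we use the nonlinear multiplier
\[
q=r\psi_r+g(\psi),\qquad\text{where}\quad (g'(x)-1)\,g(x)=\sin2x,\quad g(n\pi)=0 .
\]
It vanishes on $Q_n$ and leads to the identity \eqref{inner}, whose bulk terms have a sign however large $\psi$ may be. We switch from one multiplier to the other at a large radius. The resulting boundary term is absorbed by the Cauchy--Schwarz inequality.

The ingredients have a history. The graph of $-g$ is the separatrix of the damped pendulum from which $Q_n$ is obtained in \cite{BSSS,BCM}. The quantity $q$ is modeled on the Bogomol'nyi expression \cite{Bog}, which Bejenaru, Krieger and Tataru \cite{BKT} use as an unknown for two-dimensional wave maps near a soliton. Its linearization $r\psi_r+2\psi$ at zero appears in the proof of the linear exterior energy estimate of \cite{KLS}. Proving a Morawetz or virial estimate after a first order factorization is a known technique near a soliton; see Rodnianski and Sterbenz \cite{RS}, and \cite{KMMV,KoMo}, where it is coupled to a second virial estimate for the original unknown. What appears to be new is that for \eqref{WM} the factorization yields an exact nonlinear identity with a sign, and hence \eqref{mor} for all data.

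Apart from the unstable manifold theorem for a planar saddle, the argument is self-contained. A reader interested only in Theorem~\ref{main} may put $n=0$ and $Q_n=0$ throughout.

\section{The harmonic maps}

Fix $n\ge0$. The multiplier is provided by the following lemma.

\begin{lem}\label{lem:g}
There is a smooth function $g:\R\to\R$ with $g(n\pi)=0$ such that, for all $x$,
\begin{equation}\label{g}
(g'(x)-1)\,g(x)=\sin2x,\qquad \tfrac13\le g'(x)\le2,\qquad 2-g'(x)\le C(x-n\pi)^2 .
\end{equation}
\end{lem}

\begin{proof}
By periodicity we may take $n=0$. The system $\dot x=y$, $\dot y=y+\sin2x$ has a saddle at the origin, with eigenvalues $2$ and $-1$. By the unstable manifold theorem \cite[Chapter IX]{Har}, its local unstable manifold is a smooth invariant curve tangent to the eigenvector $(1,2)$. Like the system, this curve is symmetric about the origin. It is therefore the graph of a smooth odd function $g$ with $g'(0)=2$, and invariance means that $gg'=g+\sin2x$.

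Continue $g$ to the right as a positive solution of
\[
g'=1+\frac{\sin2x}{g}.
\]
On $(0,\pi/2]$ we have $g'\ge1$, so $g(x)\ge x$. After that, $|g'-1|\le2/\pi<2/3$ as long as $g\ge\pi/2$, so $g$ keeps increasing. Hence $g$ exists on $[0,\infty)$ and $g'\ge1/3$. We extend it as an odd function.

Put $h=g-\sin2x$. For $x>0$,
\[
g'=2-\frac hg,\qquad h'=4\sin^2x-\frac hg .
\]
Thus $h'>0$ wherever $h<0$. Since $h(0)=0$, this forces $h\ge0$, that is, $g'\le2$. The last bound in \eqref{g} holds because $g'$ is smooth, even and bounded, with $g'(0)=2$.
\end{proof}

The function $g$ factorizes the stationary equation. For any smooth $\psi$ and $q=r\psi_r+g(\psi)$, the first relation in \eqref{g} gives
\begin{equation}\label{factor}
rq_r-(g'(\psi)-1)\,q=r^2\psi_{rr}+2r\psi_r-\sin2\psi .
\end{equation}
Define $Q$ on $[1,\infty)$ by
\begin{equation}\label{Q}
rQ'+g(Q)=0,\qquad Q(1)=0 .
\end{equation}
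By \eqref{factor}, $Q$ is a stationary solution of \eqref{WM}. We have $rQ'=-\beta\,(Q-n\pi)$, where $\beta(r)$ is the mean of $g'$ between $n\pi$ and $Q(r)$. As $\beta\ge1/3$, it follows that $Q\to n\pi$. Then $\beta\to2$, so $\beta\ge1$ for large $r$, and
\begin{equation}\label{Qdecay}
|Q-n\pi|+|rQ'|\le C/r .
\end{equation}
In particular $\HH_n=(Q,0)+\HH$. We prove the theorems with $Q_n:=Q$. Applied to a stationary solution, they show again that $\HH_n$ contains no other harmonic map.

\section{Well-posedness and a criterion for scattering}

Write $\|\cdot\|_2$ for the norm of $L^2((1,\infty),dr)$. For $(u,0)\in\HH$ we have the inequalities of Hardy and Strauss,
\begin{equation}\label{hardy}
\|u\|_2\le2\|ru_r\|_2,\qquad |u(r)|\le r^{-1/2}\|ru_r\|_2 .
\end{equation}
They follow by Cauchy--Schwarz from $\int u^2=-2\int ruu_r$ and $u(r)=-\int_r^\infty u_r$. The first of these identities also gives $\|(ru)_r\|_2=\|ru_r\|_2$.

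From now on
\[
u=\psi-Q,\qquad w=ru,\qquad f=\sin(2Q+2u)-\sin2Q .
\]
In these variables \eqref{WM} reads
\begin{equation}\label{weq}
w_{tt}-w_{rr}=-\frac fr,\qquad w(t,1)=0 .
\end{equation}
We call a solution \emph{regular} if $\vec u(0)\in C_c^\infty((1,\infty))^2$.

\begin{prop}\label{prop:wp}
For all data in $\HH_n$ the problem \eqref{WM} has a unique solution, in the Duhamel sense, with $\vec u\in C(\R;\HH)$. It depends continuously on the data, uniformly on bounded time intervals, and its energy is constant. Smooth data give smooth solutions. For regular solutions, $u$ is smooth and vanishes for large $r$, locally uniformly in $t$.
\end{prop}

\begin{proof}
With $f$ replaced by $0$, equation \eqref{weq} is solved by odd reflection about $r=1$ and d'Alembert's formula. This defines a unitary group acting on $\vec u\in\HH$. Since $|\p_uf|\le2$ and $r\ge1$, Hardy's inequality shows that the forcing term $\vec u\mapsto(0,-f/r^2)$ is globally Lipschitz on $\HH$. Picard iteration and Gronwall's inequality give global existence, uniqueness and continuous dependence. If $\vec u(0)$ is supported in $r\le r_0$, all the iterates are supported in $r\le r_0+|t|$.

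Suppose that the data are smooth and that $w\in C^j$, which is true for $j=0$. Then $f/r\in C^j$. Integrating \eqref{weq} along characteristics, reflected at $r=1$, gives $w_t\pm w_r\in C^j$; the compatibility conditions exclude jumps across $r=1+|t|$. Hence $w\in C^{j+1}$, and $w$ is smooth by induction.

Finally, the time derivative of the energy density is $\p_r(r^2\psi_t\psi_r)$. So the energy is conserved for regular solutions, and by density for all solutions.
\end{proof}

Let $\E(\vec\psi)\le E$. Below, the constants $C$ and $K$ depend only on $n$ and $E$. Conservation of energy, \eqref{Qdecay} and \eqref{hardy} give, for all $t$,
\begin{equation}\label{apriori}
\|\vec u(t)\|_{\HH}\le C,\qquad (Q+su-n\pi)^2\le C/r\quad(0\le s\le1).
\end{equation}
Since $f=2u\int_0^1\cos(2Q+2su)\,ds$, it follows that
\begin{equation}\label{fbound}
|f-2u|\le C|u|/r .
\end{equation}

The proof of Proposition~\ref{prop:wp} applies equally to \eqref{lin}. The resulting group $S(t)$ is unitary for the Hilbert norm
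\[
\|\vec\fy\|_*^2=\int_1^\infty\big(r^2\fy_t^2+r^2\fy_r^2+2\fy^2\big)\,dr ,
\]
which is equivalent to that of $\HH$. We need one standard fact about it, local energy decay.

\begin{lem}\label{lem:lin}
Every solution $\vec\fy\in C(\R;\HH)$ of \eqref{lin} satisfies $\int_0^\infty\|\fy_t\|_2^2\,dt\le4\|\vec\fy(0)\|_*^2$. Its energy on any compact set tends to zero as $t\to\infty$.
\end{lem}

\begin{proof}
Put $z=r\fy$, so that $z_{tt}-z_{rr}+2z/r^2=0$, and let
\[
e(t)=\int_1^\infty\Big(z_t^2+z_r^2+\frac{2z^2}{r^2}\Big)\frac{dr}{r^2}\le\|\vec\fy(0)\|_*^2 .
\]
It suffices to show that $\int_0^\infty e\,dt\le4\|\vec\fy(0)\|_*^2$ and $e(t)\to0$. By density we may take the data in $C_c^\infty((1,\infty))^2$. Integration by parts gives
\[
\frac{d}{dt}\int_1^\infty\Big(2-\frac1r\Big)z_tz_r\,dr
=-\frac{z_r(t,1)^2}{2}-\int_1^\infty\Big(\frac{z_t^2+z_r^2}{2r^2}+\frac{4r-3}{r^4}z^2\Big)dr\le-\frac{e(t)}2 .
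\]
The integral on the left is at most $\|\vec\fy(0)\|_*^2$ in absolute value, which proves the first claim. The second follows because $e$ is integrable and $e'=4\int_1^\infty r^{-3}z_tz_r\,dr$ is bounded.
\end{proof}

\begin{prop}\label{prop:crit}
If $\int_0^\infty\|u/r\|_2^2\,dt<\infty$, then $\psi$ scatters to $Q$, and for every $A>1$
\begin{equation}\label{local}
\int_1^A\big(r^2u_t^2+r^2u_r^2+u^2\big)\,dr\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\vec\fy(t)=S(t)\vec\fy(0)$ with $\|\vec\fy(0)\|_*=1$. The equations for $u$ and $\fy$ give
\[
\langle S(-t)\vec u(t),\vec\fy(0)\rangle_*\Big|_{t_1}^{t_2}
=\langle\vec u(t),\vec\fy(t)\rangle_*\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_1^\infty(2u-f)\,\fy_t\,dr\,dt ,
\]
first for data in $C_c^\infty((1,\infty))^2$ and then by density. Apply \eqref{fbound}, Cauchy--Schwarz and Lemma~\ref{lem:lin}, and take the supremum over $\vec\fy(0)$. For $0\le t_1<t_2$ we obtain
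\[
\|S(-t_2)\vec u(t_2)-S(-t_1)\vec u(t_1)\|_*^2\le C\int_{t_1}^{t_2}\|u/r\|_2^2\,dt .
\]
Hence $S(-t)\vec u(t)$ converges in $\HH$ as $t\to\infty$, which is \eqref{scat}. Together with Lemma~\ref{lem:lin} this implies \eqref{local}.
\end{proof}

\section{The Morawetz argument}

It remains to establish \eqref{mor}.

\begin{prop}\label{prop:mor}
Every solution with data in $\HH_n$ and energy at most $E$ satisfies
\[
\int_0^\infty\!\!\int_1^\infty\frac{u^2}{r}\,dr\,dt\le C(n,E).
\]
\end{prop}

We first work with a regular solution. Set
\[
p=r\psi_t=w_t,\qquad q=r\psi_r+g(\psi),\qquad \ka=g'(\psi),\qquad \ga=\int_0^1g'(Q+su)\,ds .
\]
Subtracting \eqref{Q} from the definition of $q$ gives
\begin{equation}\label{qu}
q=ru_r+\ga u=w_r+(\ga-1)u .
\end{equation}
By \eqref{g} and \eqref{apriori},
\begin{equation}\label{coef}
\ka,\ga\in[\tfrac13,2],\qquad 2-\ka\le K/r,\qquad 2-\ga\le K/r .
\end{equation}
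For a radius $R>1$, to be chosen, define
\[
\M(t)=\frac1{R^2}\int_1^R pq\,r^2\,dr+2\int_R^\infty w_tw_r\,dr,
\qquad
D(t)=\frac1{R^2}\int_1^R\ka q^2\,r\,dr .
\]
The next two lemmas show that $\M$ is nonincreasing when $R$ is large.

\begin{lem}\label{lem:mono}
If $R$ is large enough in terms of $n$ and $E$, then
\[
\M'(t)\le3u(t,R)^2-D(t)-2\int_R^\infty\frac{u^2}{r}\,dr .
\]
\end{lem}

\begin{proof}
By \eqref{WM}, \eqref{factor} and the definition of $q$,
\[
p_t=q_r-\frac{\ka-1}{r}\,q,\qquad q_t=p_r+\frac{\ka-1}{r}\,p .
\]
Multiplying by $r^2q$ and $r^2p$ respectively and adding, we find
\begin{equation}\label{inner}
\p_t(r^2pq)=\tfrac12\p_r\big(r^2(p^2+q^2)\big)-r(2-\ka)p^2-r\ka q^2 .
\end{equation}
Integrate over $[1,R]$. Since $\ka\le2$ and the boundary term at $r=1$ is nonpositive,
\begin{equation}\label{in}
\frac{d}{dt}\,\frac1{R^2}\int_1^Rpq\,r^2\,dr\le\tfrac12(p^2+q^2)\big|_{r=R}-D .
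\end{equation}

For the outer region let $F=\sin^2(Q+u)-\sin^2Q-u\sin2Q$. Then
\[
\p_rF=fu_r+Q'(f-2u\cos2Q).
\]
Multiplying \eqref{weq} by $2w_r=2ru_r+2u$ therefore gives
\[
\p_t(2w_tw_r)=\p_r\big(w_t^2+w_r^2-2F\big)-\frac{2B}{r},
\qquad B=uf-rQ'(f-2u\cos2Q).
\]
Taylor's formula yields $F\le u^2$ and $|f-2u\cos2Q|\le2u^2$. By \eqref{fbound} and \eqref{Qdecay} we thus have $B\ge(2-C/r)u^2$, so $B\ge u^2$ on $r\ge R$ once $R$ is large. Hence
\begin{equation}\label{out}
\frac{d}{dt}\,2\int_R^\infty w_tw_r\,dr\le\big(2u^2-p^2-w_r^2\big)\big|_{r=R}-2\int_R^\infty\frac{u^2}{r}\,dr .
\end{equation}
Finally, \eqref{qu} and $|\ga-1|\le1$ give $\frac12q^2\le w_r^2+u^2$. The lemma follows on adding \eqref{in} and \eqref{out}.
\end{proof}

\begin{lem}\label{lem:trace}
There is a constant $C=C(n,E)$ such that, whenever $1\le\rho\le R$,
\[
u(t,\rho)^2\le\Big(\frac14+\frac CR\Big)\Big(\frac R\rho\Big)^4D(t).
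\]
\end{lem}

The point is that $3\cdot\frac14<1$. We draw the conclusions first and prove Lemma~\ref{lem:trace} afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:mor}]
Consider a regular solution. Fix $R=R(n,E)$ so large that Lemma~\ref{lem:mono} applies and that $\frac14+\frac CR\le\frac27$ in Lemma~\ref{lem:trace}. Then
\[
3u(t,R)^2\le\frac67D(t),\qquad \int_1^R\frac{u^2}{r}\,dr\le\frac{R^4}{14}D(t),
\]
and consequently
\[
\M'(t)\le-\frac17D(t)-2\int_R^\infty\frac{u^2}{r}\,dr\le-\frac{2}{R^4}\int_1^\infty\frac{u^2}{r}\,dr .
\]
On the other hand, \eqref{qu}, \eqref{hardy} and \eqref{apriori} show that
\[
|\M(t)|\le\|p\|_2\big(\|q\|_2+2\|w_r\|_2\big)\le C .
\]
Integrating in time, we obtain $\int_0^T\!\int_1^\infty u^2r^{-1}\,dr\,dt\le CR^4$ for every $T>0$.

By Proposition~\ref{prop:wp}, an arbitrary solution of energy at most $E$ is a limit of regular solutions of energy at most $E+1$, with $\vec u$ converging in $C([0,T];\HH)$ for each $T$. The bound passes to the limit by Hardy's inequality. Now let $T\to\infty$.
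\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{thm:2}]
Existence, uniqueness and smoothness are given by Proposition~\ref{prop:wp}. Since $r\ge1$, Proposition~\ref{prop:mor} verifies the hypothesis of Proposition~\ref{prop:crit}. This gives scattering and the local convergence \eqref{local}. If $n=0$, then $u=\psi$ and $\sin^2\psi\le u^2$, so \eqref{local} shows that the energy on compact sets tends to zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trace}}
Fix $t$ and put $y=r^2u$. By \eqref{qu} and the Dirichlet condition,
\[
y_r=rq+\frac{2-\ga}{r}\,y,\qquad y(1)=0 .
\]
By \eqref{coef} the coefficient of $y$ lies between $0$ and $K/r^2$. Solving this linear equation, we get
\[
\rho^2|u(t,\rho)|\le\int_1^\rho e^{K/r}\,|q|\,r\,dr .
\]
Also by \eqref{coef}, $1/\ka\le\frac12+\frac{3K}{2r}$, so that $e^{2K/r}/\ka\le\frac12+\frac Cr$ for all $r\ge1$. The Cauchy--Schwarz inequality now gives
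\[
\rho^4u(t,\rho)^2\le\int_1^R\frac{e^{2K/r}}{\ka}\,r\,dr\int_1^R\ka q^2\,r\,dr
\le\Big(\frac{R^2}{4}+CR\Big)R^2D(t),
\]
as claimed. \qed

\end{document}
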